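\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{assu}{Assumption}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{thm}{Theorem}

\title{Score Floors and Score Ladders:\\ Optimal Procurement with Any Number of Firms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer procures from $n$ ex ante identical firms that invest in contractible quality before they bid. Favoritism can then be optimal, but its optimal form has been known only for two firms. We find it for every $n$. Under a convexity condition on marginal investment costs, a score floor auction with one favored firm is optimal. Under a concavity condition, which does not require separable costs, the optimum is a \emph{ladder}: firms hold ranked rights of first refusal, and an efficient auction decides if none is exercised.

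For uniform types and investment costs of constant elasticity $\gamma$, we determine the optimal format for all parameter values. It is a floor if $\gamma\ge n$ and a ladder if $\gamma<n$. One favorite is not always enough: with quadratic costs, the buyer may have to single out all but four firms.
\end{abstract}

\noindent\textbf{JEL Classification:} D44, D82

\section{Introduction}

Suppliers often pay for quality before they know who will win the contract. Competition helps the buyer select a cheap supplier, but it also makes the losers invest in vain. \citet{aks24}, henceforth AKS, showed that the buyer may respond by treating identical firms differently. Their main result concerns two firms with separable costs. A score floor auction is optimal if marginal investment costs are sufficiently convex, and a score ceiling auction if they are sufficiently concave. For more firms they compare only symmetric auctions with restricted entry.

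Our aim is to remove the restriction to two firms. With two firms the buyer only has to decide where to favor one of them. With more, she must also decide how many to favor and how to rank them. It turns out that the two halves of the AKS result extend in different ways.

On the convex side, one favorite suffices. Theorem~\ref{th:floor} gives a condition under which a score floor auction is optimal for $n$ firms, and it identifies the threshold. The condition depends on $n$ and reduces to that of AKS when $n=2$.

On the concave side, the ceiling becomes a ladder (Theorem~\ref{th:ladder}). Each firm has its own ceiling, and bidding it secures the contract unless a more favored firm does the same. For uniform types we need only the hypothesis of AKS, $g'''<0$, where $g$ is the investment cost. The ladder allocation is also optimal for a class of non-separable costs.

AKS classify the optimal two-firm mechanisms for uniform types and $g(q)=q^\gamma/\gamma$. Theorem~\ref{th:ce} covers this family for every $n$. The dividing line $\gamma=2$ becomes $\gamma=n$, and we find exactly when the symmetric auction is optimal. The range $2<\gamma<n$ is not covered by either general theorem and needs a separate argument. There marginal costs are convex, and yet the optimum is a ladder. Finally, Proposition~\ref{pr:many} shows that the number of favored firms cannot be bounded independently of $n$.

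\subsection{Related literature}

The model comes from AKS, who add all-pay costs to the scoring auctions of \citet{che}. The score floor with a bonus and the score ceiling with a kickback are their formats, which we extend. Their allocation result builds on \citet{zhang}, who solves a two-bidder problem with quadratic costs by mechanisms that alternate auctions and negotiations. \citet{gmsz} find the optimal symmetric mechanism with endogenous valuations and study asymmetry for two bidders. \citet{yy} describe the extreme two-bidder reduced forms. \citet{cy} obtain asymmetric optima from participation costs.

The closest later work is \citet{aks26}. For any number of bidders, they show that extreme reduced forms come from score allocations, and they recast the design problem as optimal control along a curve. Our Lemma~\ref{le:path} is a version of this reduction. We include a proof, but the idea is theirs. They solve the control problem under a regularity condition that excludes ironing, so that the optimum equalizes marginal revenues. In floors and ladders marginal revenues are not equalized, because monotonicity constraints bind. They also cite a companion paper that solves general symmetric two-bidder problems. We have not seen it, and we claim novelty only for $n\ge3$. The proof of the floor result ends with the ironing argument of \citet{myerson}.

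\subsection{Organization of the paper}

Section~\ref{s:setup} states the model and reduces it to a choice of path. Section~\ref{s:asym} derives and implements floors and ladders. Section~\ref{s:ce} treats constant-elasticity costs, and Section~\ref{s:concl} concludes. All proofs are in the appendices.

\section{Setup}\label{s:setup}

A buyer must award one contract among $n\ge2$ firms. We write $k=n-1$. Firm $i$ privately observes its type $\theta_i\in[0,1]$. Types are independent, with cdf $F$ and continuous density $f>0$. Knowing only its own type, the firm chooses a quality $q_i\ge0$ and sends a message. A mechanism maps messages and qualities to transfers $T_i$ and shares $z_i\ge0$, which must sum to one in equilibrium. The payoffs of firm $i$ and of the buyer are
\[
T_i-C^P(q_i,\theta_i)z_i-C^I(q_i,\theta_i)\qquad\text{and}\qquad \sum_i\bigl(V(q_i)z_i-T_i\bigr).
\]
The buyer chooses a mechanism and a Bayes--Nash equilibrium in which every type has nonnegative expected profit. Firms may deviate in quality and message together. We call this problem (P).

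For either cost $C$, the virtual cost is $\tilde C=C+C_\theta F/f$. Let $x(q,\theta)=V(q)-\tilde C^P(q,\theta)$. We maintain the following assumption, which holds under the standing assumptions of AKS.

\begin{assu}\label{as:stand}
\begin{enumerate}
\item $V,C^P,C^I$ are continuously differentiable and $C^I\ge0=C^I(0,\cdot)$. The derivatives $C^P_\theta,C^I_\theta$ are nonnegative and nondecreasing in $q$.
\item For $z\in[0,1]$, the function $zx(q,\theta)-\tilde C^I(q,\theta)$ has a unique maximizer $q^*(z,\theta)$. It is continuous, nondecreasing in $z$ and nonincreasing in $\theta$, and $x(q^*(z,\theta),\theta)$ is strictly decreasing in $\theta$.
\end{enumerate}
\end{assu}

\subsection{Problem relaxations}

We index a type by its \textbf{rank} $u=1-F(\theta)$, so that higher ranks are better, and write $\theta(u)$ for the inverse. Define
\[
\varphi(z,u)=\max_q\bigl\{zx(q,\theta(u))-\tilde C^I(q,\theta(u))\bigr\},\qquad
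m(z,u)=\varphi_z(z,u)=x\bigl(q^*(z,\theta(u)),\theta(u)\bigr).
\]
Then $\varphi(0,u)=0$, $\varphi$ is convex in $z$, and the \textbf{marginal surplus} $m$ is continuous and strictly increasing in $u$.

A \textbf{path} is a nondecreasing map $G:(0,1]\to(0,1]^n$ with $\prod_iG_i(t)=t$. We write $G(0)$ for $G(0+)$. A path gives rank $u$ of firm $i$ the priority $t_i(u)=\inf\{t:G_i(t)\ge u\}$, and the highest priority wins. Thus $G_i$ is the cdf of firm $i$'s priority, and its winning probability $z_i(u)=t_i(u)/u$ is nondecreasing in $u$. The value of the path is $U(G)=\sum_i\int_0^1\varphi(z_i(u),u)\,du$.

\begin{lemm}\label{le:path}
The maximum of $U$ over paths is attained and equals the value of (P). The allocation of any path $G$, with qualities $q^*(z_i(u),\theta(u))$, is implemented by a direct mechanism that gives the buyer $U(G)$. Moreover,
\begin{equation}\label{eq:U}
U(G)=\sum_i\int\varphi(t/G_i,G_i)\,dG_i=\int_0^1\sum_i\int_{G_i(t)}^1 m(t/u,u)\,\frac{du}{u}\,dt .
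\end{equation}
\end{lemm}

\section{Optimal asymmetric mechanisms for $n$ firms}\label{s:asym}

Some of our results use the separable costs of AKS.

\begin{assu}\label{as:sep}
$V(q)=q$, $C^P=\alpha\theta$ with $\alpha>0$, and $C^I=g(q)$, where $g(0)=g'(0)=0$ and $g'$ is strictly increasing and eventually exceeds one.
\end{assu}

In this case, put $\hat q=(g')^{-1}$, $H(z)=\max_q\{zq-g(q)\}$ and $v(u)=-\alpha J(\theta(u))$, where $J(\theta)=\theta+F(\theta)/f(\theta)$. Then $\varphi(z,u)=H(z)+zv(u)$ and $m(z,u)=\hat q(z)+v(u)$. Define
\[
\nu(u)=v(u)-\frac1k\left(q+(n-2)\frac{g(q)}{g'(q)}\right)\quad\text{at }q=\hat q(u^k),
\]
extended by continuity to $u=0$. Marginal costs are \textbf{sufficiently convex for $n$ firms} if $\nu$ is quasi-convex and, when $n\ge3$, $g$ is log-concave. For $n=2$ this says that $v-\hat q$ is quasi-convex, which is the AKS condition without strictness.

Our concavity condition does not need Assumption~\ref{as:sep}. For $0<y<w\le1$ and $0<Z\le1$, let
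\[
D(y,w,Z)=m(Zw,y)-m(Zy,w).
\]
This is the marginal gain from making two firms more unequal at a point of a path where their coordinates are $y$ and $w$ and the other coordinates have product $Z$. Marginal costs are \textbf{sufficiently concave for $n$ firms} if:
\begin{enumerate}
\item[(a)] $D(y,w,Z)\ge0$ implies $D(y',w',Z')\ge0$ for all $(y',w',Z')\ge(y,w,Z)$, with strict inequality if $y'>y$;
\item[(b)] for each $t$, the function $u\mapsto m(t/u,u)$ is strictly quasi-convex on $[t,1]$.
\end{enumerate}
For $n=2$ we require only (a), and only for $Z=Z'=1$.

\subsection{Optimal outcomes}

The \textbf{floor allocation} with threshold $u_0\in[0,1]$ awards the contract to firm 1 if $\max\{u_1,u_0\}\ge\max_{j\ge2}u_j$, and to the highest rank otherwise. On its path, $G_1$ first climbs to $u_0$ while the other coordinates equal $u_0$. Then all coordinates climb together.

The \textbf{ladder allocation} with thresholds $0\le y_1\le\dots\le y_n=1$ awards the contract to the firm of lowest index with $u_i>y_i$. If there is no such firm, the highest rank wins. On its path, first $G_j=\min\{c,y_j\}$ as $c$ goes from $0$ to $1$. Then $G_{n-1},\dots,G_1$ climb to one in turn. Rank $u$ of firm $i$ wins with probability
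\[
\zeta(u)=\frac1u\prod_j\min\{u,y_j\}\quad\text{if }u\le y_i,\qquad\qquad \bar z_i=\prod_{l<i}y_l\quad\text{if }u>y_i,
\]
so the value of the ladder is
\begin{equation}\label{eq:ladder}
\sum_i\left(\int_0^{y_i}\varphi(\zeta(u),u)\,du+\int_{y_i}^1\varphi(\bar z_i,u)\,du\right).
\end{equation}
Both families contain the symmetric allocation ($u_0=0$ or $y_1=1$) and sole sourcing ($u_0=1$ or $y_1=0$). For $n=2$ they are the right- and left-censored allocations of AKS.

\begin{prop}\label{pr:floor}
Let Assumption~\ref{as:sep} hold and let marginal costs be sufficiently convex for $n$ firms. Then $U$ is maximized by the floor whose threshold $u_0$ is the largest minimizer on $[0,1]$ of $\bar\nu(u)=u^{-1}\int_0^u\nu$, where $\bar\nu(0)=\nu(0)$.
\end{prop}

\begin{prop}\label{pr:ladder}
If marginal costs are sufficiently concave for $n$ firms, then $U$ is maximized by a ladder.
\end{prop}

\begin{coro}\label{co:ex}
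A ladder maximizes $U$ in each of the following cases.
\begin{enumerate}
\item Assumption~\ref{as:sep} holds, $n=2$, and $v-\hat q$ is strictly quasi-concave. This is the AKS condition.
\item Assumption~\ref{as:sep} holds, $n$ is arbitrary, $g'$ is strictly concave, and $v$ is concave in $u$ and convex in $\ln u$. This includes uniform types with $g'''<0$.
\item Types are uniform, $n$ is arbitrary, $V=q$, $C^P=\alpha\theta$ and $C^I=(1+\varepsilon\theta)q^\gamma/\gamma$, with $1<\gamma<2$ and $0\le2\varepsilon\le(2-\gamma)/\gamma$.
\end{enumerate}
\end{coro}

\subsection{Implementation}

Under Assumption~\ref{as:sep}, both allocations arise in first-score auctions. A firm's score is its quality minus its price, and the winner is paid its price. We regard sole sourcing, a fixed contract with firm 1, as a degenerate case of each format. For a nondecreasing winning probability $z(\cdot)$, define the rent and, where $z(u)>0$, the score bid
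\begin{equation}\label{eq:bid}
\pi(u)=\alpha\int_{\theta(u)}^1z(1-F(s))\,ds,\qquad S(u)=\frac{H(z(u))-\pi(u)}{z(u)}-\alpha\theta(u).
\end{equation}

\paragraph{Score floor auction.} Use \eqref{eq:bid} with $z(u)=u^k\,\mathbb I(u>u_0)$. Scores below $\underline S=S(u_0+)$ are void. The highest valid score wins, and firm 1 wins ties. Firm 1 receives a bonus $B=\alpha u_0^k(1-\theta(u_0))$ for any valid bid, whether or not it wins.

\paragraph{Score ladder auction.} Use \eqref{eq:bid} with $z=\zeta$. Firm $i<n$ has the ceiling $\bar S_i=S(y_i)$, and $\bar S_n=\bar S_{n-1}$. A score above the bidder's own ceiling is void. If some firms bid exactly their ceilings, the one of lowest index wins and pays the buyer a kickback $K_i$. Otherwise the highest valid score wins. Here $K_n=0$ and, for $i<n$,
\[
K_i=\frac{H(\bar z_i)-\pi(y_i)}{\bar z_i}-\frac{H(\zeta(y_i))-\pi(y_i)}{\zeta(y_i)}\ \ge0 .
\]

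\begin{prop}\label{pr:impl}
Under Assumption~\ref{as:sep}, these auctions implement every floor and every ladder, respectively, and give the buyer the value of the corresponding path.
\end{prop}

Combining Lemma~\ref{le:path} with Propositions~\ref{pr:floor}--\ref{pr:impl} gives the extensions of Theorems 2 and 3 of AKS.

\begin{thm}\label{th:floor}
Let $n\ge2$, let Assumption~\ref{as:sep} hold, and let marginal costs be sufficiently convex for $n$ firms. Then the score floor auction with the threshold of Proposition~\ref{pr:floor} solves (P).
\end{thm}

\begin{thm}\label{th:ladder}
Let $n\ge2$ and let marginal costs be sufficiently concave for $n$ firms. Then (P) is solved by a mechanism that implements the ladder maximizing \eqref{eq:ladder}. Under Assumption~\ref{as:sep}, the score ladder auction is such a mechanism.
\end{thm}

\section{Constant-elasticity investment costs}\label{s:ce}

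In this section Assumption~\ref{as:sep} holds, types are uniform, and $g(q)=q^\gamma/\gamma$ with $\gamma>1$. Put
\[
\alpha_1=\frac1{2(\gamma-1)},\qquad \alpha_2=\frac{(n+1)(\gamma-1)}{\gamma(n\gamma-1)} .
\]

\begin{thm}\label{th:ce}
Let $n\ge2$, $\gamma>1$ and $\alpha>0$ be arbitrary.
\begin{enumerate}
\item If $\gamma>n$, the score floor auction with $u_0=\min\bigl\{1,(\alpha\gamma)^{-(\gamma-1)/(\gamma-n)}\bigr\}$ is optimal.
\item If $\gamma=n$, sole sourcing is optimal for $\alpha\le1/n$ and the symmetric auction for $\alpha\ge1/n$.
\item If $\gamma<n$, a score ladder auction is optimal. The symmetric auction is optimal if and only if $\alpha\ge\max\{\alpha_1,\alpha_2\}$. Sole sourcing is optimal if $\alpha_1\le\alpha\le\alpha_2$.
\end{enumerate}
\end{thm}

The comparison of $\gamma$ with $n$ has a simple source. In the symmetric auction, a firm of rank $u$ supplies quality $u^{(n-1)/(\gamma-1)}$, while its virtual cost is linear in $u$. If $\gamma>n$, differences in quality matter most, relative to differences in cost, among the worst types. That is where a floor departs from symmetry. If $\gamma<n$, they matter most among the best types, which is where a ladder departs from it.

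In particular, $g'''>0$ does not make a floor optimal when $n\ge3$. For $n=3$, $\gamma=2.2$ and $\alpha=0.4$ we have $\alpha_2<\alpha<\alpha_1$. The proof of Theorem~\ref{th:ce} then shows that every optimal path is, after sorting its coordinates, a ladder other than the two degenerate ones.

The next result shows that a single ceiling for one favorite is not the right extension either.

\begin{prop}\label{pr:many}
Let $\gamma\le2$ and $n\ge3$. For all $\alpha<\alpha_1$ close enough to $\alpha_1$, every optimal ladder has $y_1>0$ and at least $n-2\gamma$ thresholds below one.
\end{prop}

Firms with thresholds below one have different top winning probabilities $\bar z_i$. With quadratic costs, therefore, at least $n-4$ identical firms are each treated in their own way.

\section{Conclusion}\label{s:concl}

With many firms, optimal favoritism takes two forms under our conditions: a floor that protects the worst types of one firm, or a ladder that ranks the best types of several. For constant-elasticity costs and uniform types, nothing else is needed.

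Some questions remain open. Outside that family we do not identify the optimal format when both curvature conditions fail. The floor theorem requires separable costs. Finally, the thresholds of a ladder are given by the finite-dimensional problem \eqref{eq:ladder}, and we have no closed form for them.

\appendix
\section{Proofs for Section~\ref{s:setup}}

On any path, $\ln G_i$ is $1$-Lipschitz in $\ln t$. So $d\ln G_i=\kappa_i\,d\ln t$ with $\kappa_i\ge0$ and $\sum_i\kappa_i=1$, and every such measurable $\kappa$ defines a path.

\begin{proof}[Proof of Lemma~\ref{le:path}]
\emph{Formula and existence.} The first expression in \eqref{eq:U} is the substitution $u=G_i(t)$. For the second, write $\varphi(z_i(u),u)=\int_0^{t_i(u)}m(t/u,u)\,dt/u$, and note that $t<t_i(u)$ exactly when $G_i(t)<u$. Paths are compact under locally uniform convergence, and the integrand in the last expression is bounded by $n\|m\|_\infty\ln(1/t)$. So the maximum is attained.

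\emph{Upper bound.} Fix an equilibrium with interim winning probabilities $z_i$ and profits $\pi_i$. Any type can copy any other. Hence $\pi_i$ is nonincreasing in $\theta$, with derivative $-(z_iC^P_\theta+C^I_\theta)$ wherever it is differentiable. Thus $\pi_i(\theta)\ge\int_\theta^1(z_iC_\theta^P+C_\theta^I)$, and the buyer gets at most $\sum_i\int\varphi(z_i(u),u)\,du$.

Let $z_i^*$ be the nondecreasing rearrangement of $z_i$. We have $\int\varphi(z_i,u)\,du=\int_0^1\int_{\{z_i>z\}}m(z,u)\,du\,dz$, and $m$ increases in $u$. So replacing $z_i$ by $z_i^*$ does not lower the bound. By \citet{ryff}, $z_i=z_i^*\circ\sigma_i$ almost everywhere for a measure-preserving map $\sigma_i$ of $[0,1]$.

Put $X_i(u)=m(z_i^*(u),u)$, a strictly increasing function. Let $\hat z_i$ be the winning probabilities when the highest $X_i(u_i)$ wins. Then
\[
\sum_i\int X_iz_i^*=\sum_i\int (X_i\circ\sigma_i)\,z_i\le\mathbb E\max_iX_i(\sigma_i(u_i))=\sum_i\int X_i\hat z_i .
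\]
By convexity, $\varphi(\hat z_i,u)\ge\varphi(z_i^*,u)+X_i(\hat z_i-z_i^*)$, so $\hat z$ does at least as well as $z^*$. It is the allocation of the path formed by the continuous cdfs of the $X_i$, parametrized by their product.

\emph{Implementation.} Given a path, ask for types and require the quality $q^*(z_i,\theta)$ of the reported type. A firm that shows another quality gets nothing. Pay each firm the expected cost of its reported type plus the rent $\int_\theta^1(z_iC_\theta^P+C_\theta^I)$. Both $z_i$ and quality are nonincreasing in $\theta$, and $zC^P_\theta+C^I_\theta$ is nondecreasing in $(z,q)$. So no misreport pays, and the buyer gets $U(G)$.
\end{proof}

\section{Proofs for Section~\ref{s:asym}}

\begin{proof}[Proof of Proposition~\ref{pr:floor}]
The derivative of $H(z)/z$ in $\ln z$ is $g(q)/g'(q)$ at $q=\hat q(z)$. If $g$ is log-concave, $H(z)/z$ is therefore convex in $\ln z$. Put $\eta(u)=H(u^k)/u^k$. Along any path let $z_i=t/G_i=\prod_{j\ne i}G_j$. Jensen's inequality gives
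\begin{equation}\label{eq:jensen}
\frac{H(z_i)}{z_i}\le\frac1k\sum_{j\ne i}\eta(G_j).
\end{equation}
Equality holds if the rivals of $i$ have equal coordinates, and so always when $n=2$. Since $z_i\,dG_i=\kappa_i\,dt$,
\[
U(G)\le\int_0^1\sum_j\Bigl(\frac{1-\kappa_j}{k}\,\eta(G_j)+\kappa_jv(G_j)\Bigr)dt .
\]
Integration by parts gives $\int_0^1\eta(G_j)\,dt=H(1)-\int_0^1\kappa_jG_j\eta'(G_j)\,dt$. Also $\eta=q-g/g'$ and $u\eta'=kg/g'$ at $q=\hat q(u^k)$, so $v-(\eta+u\eta')/k=\nu$. Therefore
\begin{equation}\label{eq:linear}
U(G)\le\frac nkH(1)+\sum_j\int_0^1z_j(u)\nu(u)\,du .
\end{equation}
On a floor path, the rivals of any firm with $\kappa_i>0$ have equal coordinates. So \eqref{eq:linear} is an equality for floors, and it remains to show that our floor maximizes its right side.

The function $\nu$ is nondecreasing on $(u_0,1]$. Indeed, suppose $\nu(u')>\nu(u'')$ with $u_0<u'<u''$. Quasi-convexity makes $\nu$ nonincreasing on $[0,u']$, so $\bar\nu(u')\le\bar\nu(u_0)$, contrary to the choice of $u_0$. If $u_0<1$, minimality also gives $\nu(u_0)\ge\bar\nu(u_0)$. Hence the function $\hat\nu$ equal to $\bar\nu(u_0)$ on $[0,u_0]$ and to $\nu$ above $u_0$ is nondecreasing.

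The integral $\int_0^u(\nu-\hat\nu)$ is nonnegative and vanishes for $u\ge u_0$. Since the $z_j$ are nondecreasing,
\[
\sum_j\int z_j\nu\le\sum_j\int z_j\hat\nu\le\mathbb E\max_j\hat\nu(u_j).
\]
The floor attains both bounds, because each $z_j$ is constant on $(0,u_0)$ and the winner maximizes $\hat\nu$.
\end{proof}

\subsection*{Two necessary conditions}

Sorting the coordinates of a path at each $t$ gives a path of the same value, by \eqref{eq:U}. From now on, $G$ is an optimal path with $G_1\le\dots\le G_n$. We call $G_i(t)$ the \emph{level} of firm $i$ and $G_n(t)$ the \emph{top}. Firm $i$ \emph{rises} at $t$ if $G_i(t')>G_i(t)$ for all $t'>t$. A firm that rises at no point of an interval is constant on it.

An interval $(t_0,t_1)$ is \emph{fair} if only firms at the top rise at its points. A firm below the top then stays constant until $t_1$, so
\begin{equation}\label{eq:fair}
G_j(t)=\min\{G_n(t),G_j(t_1)\}\quad\text{on }[t_0,t_1].
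\end{equation}
Define
\[
m_i(t)=m(t/G_i,G_i),\qquad\lambda_i(t)=\int_0^tm_i,\qquad\Lambda=\max_i\lambda_i .
\]
If $G_i<G_j$, then $m_i-m_j=D(G_i,G_j,Z_{ij})$, where $Z_{ij}=\prod_{l\ne i,j}G_l$.

\begin{lemm}\label{le:foc}
If firm $i$ rises at $t$, then $\lambda_i(t)=\Lambda(t)$.
\end{lemm}

\begin{proof}
We have $\ln G_i(t)=-\int_t^1\kappa_i(s)\,ds/s$. By \eqref{eq:U} and Fubini's theorem, the derivative of $U$ from $\kappa$ towards any admissible $\kappa'$ is $\int_0^1\sum_i\lambda_i(\kappa_i'-\kappa_i)\,dt/t$. It must be nonpositive. So, almost everywhere, $\kappa_i>0$ implies $\lambda_i=\Lambda$. The claim follows by continuity.
\end{proof}

\begin{lemm}\label{le:swap}
Let $i<j$ and $0<t_1<t_2\le1$. Suppose $D(y,w,Z)>0$ whenever $y<w$ and $y,w,Z$ lie in the ranges of $G_i,G_j,Z_{ij}$ on $[t_1,t_2]$. Then firm $i$ rises at no $t\in[t_1,t_2)$ with $G_j(t)<G_j(t_2)$.
\end{lemm}

\begin{proof}
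Let $\Pi=G_iG_j$. On $[t_1,t_2]$, replace $G_i$ by $\tilde G_i=\max\{G_i(t_1),\Pi/G_j(t_2)\}\le G_i$, and $G_j$ by $\Pi/\tilde G_i$. This gives a path. By \eqref{eq:U}, its value exceeds that of $G$ by
\[
\int_{t_1}^{t_2}\int_{\tilde G_i}^{G_i}D(y,\Pi/y,Z_{ij})\,\frac{dy}y\,dt .
\]
If the conclusion fails, then $\tilde G_i<G_i$ just after $t$, and this gain is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:ladder}]
We first show:
\begin{quote}
$(*)$ If firm $i$ rises at $t$ and $G_i(t)<G_j(t)$, then $m_i(t)\ge m_j(t)$ and $G_j(t)=1$.
\end{quote}
By Lemma~\ref{le:foc}, $\lambda_i(t)\ge\lambda_j(t)$. If $m_i(t)<m_j(t)$, then (a) gives $m_i\le m_j$ at all earlier points, so $\lambda_i(t)<\lambda_j(t)$. Hence $m_i(t)\ge m_j(t)$. By (a) again, $m_i\ge m_j$ at all later points, and strictly so just after $t$. Thus $\lambda_i>\lambda_j$ on $(t,1]$. Firm $j$ never rises again, so $G_j(t)=1$.

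Let $t^*=\inf\{t:G_n(t)=1\}$. By $(*)$, the interval $(0,t^*)$ is fair. Suppose firm $i$ rises at some $t\ge t^*$ with $G_{i+1}(t)<1$. Then $n\ge3$, and $(*)$ gives $G_i(t)=G_{i+1}(t)=c<1$ and $m(t/c,c)\ge m(t,1)$. By (b), the function $m(t/u,u)$ is strictly decreasing near $u=c$. So $D(y,c^2/y,t/c^2)>0$ for all $y$ slightly below $c$. By (a), $D(y',w',Z')>0$ whenever $c\le y'<w'$ and $Z'\ge t/c^2$. This contradicts Lemma~\ref{le:swap} on $[t,1]$.

So after $t^*$, firm $i$ rises only when $G_{i+1}=1$. If $t^*>0$, this and \eqref{eq:fair} show that $G$ is the ladder with $y_j=G_j(t^*)$. If $t^*=0$, firm 1 rises at arbitrarily small $t$ because $G_1(0)=0$. Then $G_2\equiv1$, which is sole sourcing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:ex}]
1. Here $D(y,w,1)=\psi(y)-\psi(w)$ with $\psi=v-\hat q$. If $\psi(y)\ge\psi(w)$, the peak of $\psi$ lies below $w$. For $y'$ at or beyond the peak, $\psi(y')>\psi(w')$. For $y'$ before it, $\psi(y')\ge\psi(y)\ge\psi(w)\ge\psi(w')$, and the first inequality is strict if $y'>y$. This is (a).

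2. We have
\[
\frac{D(y,w,Z)}{w-y}=Z\,\frac{\hat q(Zw)-\hat q(Zy)}{Zw-Zy}-\frac{v(w)-v(y)}{w-y}.
\]
This is strictly increasing in each argument, as $\hat q$ is increasing and strictly convex and $v$ is concave. Also $\hat q(t/u)+v(u)$ is strictly convex in $\ln u$.

3. Let $p=1/(\gamma-1)>1$ and $b(u)=(1+2\varepsilon(1-u))^{-p}$. Then $m=b(u)z^p+2\alpha(u-1)$, and
\[
\frac{D(y,w,Z)}{w-y}=Z^p\cdot\frac{w^p-y^p}{w-y}\cdot\frac{b(y)w^p-b(w)y^p}{w^p-y^p}-2\alpha .
\]
The bound $2\varepsilon\le(p-1)/(p+1)$ makes $b$ a concave function of $u^p$. The last fraction is the intercept of a chord of that function, so it is positive and nondecreasing in $y$ and $w$. This gives (a). For (b), note that $b(u)u^{-p}$ is a negative power of the concave function $u(1+2\varepsilon(1-u))$, and so is strictly convex.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:impl}]
Sole sourcing is immediate, so exclude it. Differentiating \eqref{eq:bid} gives $dS=(g(\hat q(z))+\pi)\,dz/z^2$. So $S$ is continuous and strictly increasing on $(u_0,1]$ in the floor auction, and on $(0,y_{n-1}]$ in the ladder auction. Also $K_i\ge0$, because $\bar z_i\ge\zeta(y_i)$ and $(H(z)-\pi)/z$ increases in $z$ for fixed $\pi\ge0$.

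The strategies are as follows. In the floor auction, ranks above $u_0$ bid $S(u)$. Lower ranks of firm 1 bid $\underline S$, and lower ranks of other firms submit void bids. In the ladder auction, firm $i$ bids $S(u)$ up to rank $\min\{y_i,y_{n-1}\}$ and its ceiling from there on. In both auctions, a firm that wins with probability $z$ chooses quality $\hat q(z)$.

These strategies produce the required allocation almost surely. Before side payments, a score $S$ that wins with probability $z$ earns at most $H(z)-z(S+\alpha\theta)$, with equality at quality $\hat q(z)$. Substituting \eqref{eq:bid}, $B$ and $K_i$ shows that every type of firm $i$ earns the rent $\alpha\int_\theta^1z_i(1-F(s))\,ds$.

The best quality for a given score does not depend on the type. So a joint deviation to a score that some type of the same firm uses is no better than copying that type. As in Lemma~\ref{le:path}, this does not pay. Any other score either never wins and earns at most zero, or exceeds $S(1)$ in the floor auction and is worse than $S(1)$. Qualities and rents are those of Lemma~\ref{le:path}, so the buyer gets $U(G)$.
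\end{proof}

\section{Proofs for Section~\ref{s:ce}}

Put $p=1/(\gamma-1)$ and $a=2\alpha$. Subtracting a constant from $U$, we may take $m(z,u)=z^p+au$. Then
\[
D(y,w,Z)=(w-y)\bigl(Z^p\rho(y,w)-a\bigr),\qquad\rho(y,w)=\frac{w^p-y^p}{w-y},\qquad\rho(w,w)=pw^{p-1}.
\]
Lemma~\ref{le:swap}, applied to a short interval, gives:
\begin{quote}
(E) If firms $i$ and $j$ both rise at $t$ from a common level $c$, then $pZ_{ij}^pc^{p-1}\le a$.
\end{quote}

The main work is in the next lemma, which covers non-integer $\gamma\in(2,n)$.

\begin{lemm}\label{le:mid}
Let $1/k<p<1$, with $1/p$ not an integer. Then $G$ is a ladder. If $a>p$, it is the symmetric path or sole sourcing.
\end{lemm}

\begin{proof}
Assume that $G$ is not sole sourcing. Let $W=t/G_1$ and $m_t(u)=(t/u)^p+au$, which is convex in $u$. Since $p<1$, we have $pw^{p-1}<\rho(y,w)<w^{p-1}$ for $0<y<w$. We use two further facts.

First, with $r=G_1/G_n$ we have $m_n-m_1=(1-r)(aG_n-W^p\rho(r,1))$. If this is positive, convexity gives $m_j<m_n$ for every firm below the top. Lemma~\ref{le:foc} then yields:
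\begin{quote}
(T) If $\lambda_n(t_0)=\Lambda(t_0)$ and $W^p\rho(G_1/G_n,1)<aG_n$ on $(t_0,t_1)$, this interval is fair.
\end{quote}

Second, we can compare any path, sorted or not, with the path that reaches the same point at $t_1$ by raising only firm 1 before $t_1$. On $(0,t_1)$, the latter collects $G_1W^{p+1}/(p+1)+aWG_1^2/2$, evaluated at $t_1$. Differentiating this expression along the given path shows that the given path gains
\begin{equation}\label{eq:gain}
\Delta(t_1)=\int_0^{t_1}\sum_{j\ge2}\kappa_j\beta_t(G_j)\,dt,\qquad
\beta_t(u)=\frac{(t/u)^p}{p+1}+au-W^p-\frac{aG_1}2 .
\end{equation}
The optimal path maximizes $\Delta(t_1)$ among paths through $G(t_1)$, so $\Delta(t_1)\ge0$. With $r=G_1/u\le1$,
\[
\beta_t(u)=\Bigl(1-\frac r2\Bigr)\bigl(au-W^p\bar\rho(r)\bigr),\qquad
\bar\rho(r)=\frac{1-r^p/(p+1)}{1-r/2}=\frac{\int_0^r(1-s^p)\,ds}{\int_0^r(1-s)\,ds}.
\]
Here $\bar\rho(r)$ is a weighted average of the decreasing function $\rho(s,1)$ over $s<r$. So it is decreasing and exceeds $\rho(r,1)$. The first formula for $\bar\rho$ shows that $r\bar\rho(r)$ is strictly increasing. Hence, for $u\ge G_1$, the function $\beta_t$ has at most one zero, and it is negative before the zero and positive after it. The same holds for $\beta_0(u)=au-W(0)^p$.

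\medskip\noindent\emph{Step 1: the start of the path.} We show that some interval $(t_0,t_0+\epsilon)$ is fair, where one of two cases holds.
\begin{itemize}
\item Case I: $t_0=0$ and $c_0:=G_n(0)=0$.
\item Case II: $t_0>0$, and only firm 1 rises on $(0,t_0)$. With $c_0=G_n(t_0)$ and $A=\{j\ge2:G_j(t_0)=c_0\}$, we have $\beta_{t_0}(c_0)=0$, $|A|p<1$ and $G_2(t_0)<c_0$.
\end{itemize}
If $G_n(0)=0$, then $W^p/G_n\le G_n^{kp-1}\to0$ as $t\to0$, and (T) gives Case I.

Suppose $G_n(0)>0$. Since $G_1(0)=0$, firm 1 rises below the top at arbitrarily small $t$, so no interval $(0,\epsilon)$ is fair. By (T), $W(0)>0$. Let $t_0\in[0,1)$ be the last point at which $W=W(0)$, and define $c_0$ and $A$ as in Case II. Direct integration gives
\[
(\lambda_j-\lambda_1)/t\to\beta_{t_0}(G_j(t_0))\quad\text{as }t\to t_0,\qquad j\ge2 .
\]
Firm 1 rises arbitrarily close to $t_0$, and so does some other firm. By Lemma~\ref{le:foc}, these limits are all nonpositive and one of them is zero. Hence $\beta_{t_0}(c_0)=0$. Moreover, firms $j\ge2$ outside $A$ do not rise near $t_0$.

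Suppose $|A|p>1$, and first let $t_0>0$. Build a new path backwards from $G(t_0)$. Multiply the levels of the firms in $A$ by a common factor $s$ that falls slightly below one, doing the same for firm 1 if it is at the top. Then lower firm 1 alone. At the level $sc_0$, the function $\beta$ has the sign of $asc_0-s^{|A|p}W(t_0)^p\bar\rho(r)$. This is positive for $s<1$, because it vanishes at $s=1$ and $r$ has not decreased. So the new path has positive gain, whereas $\Delta(t_0)=0$, a contradiction.

If $t_0=0$, do the same from $G(t_1)$ for small $t_1$, with $s$ falling to $1/2$. As $t_1\to0$, the values of $\beta$ converge uniformly to $ac_0(s-s^{|A|p})$. So the new gain is at least a positive constant times $t_1$. But $\Delta(t_1)=o(t_1)$, since only firms in $A$ contribute and $\beta_0(c_0)=0$. This is again a contradiction.

Thus $|A|p<1<kp$, and so $G_2(t_0)<c_0$. If $t_0=0$, then near zero $W^p\le ac_0(G_n/c_0)^{|A|p}\le aG_n$, and (T) gives a fair initial interval, which we excluded. So $t_0>0$. Now $\beta_{t_0}(c_0)=0$ gives $\lambda_n(t_0)=\Lambda(t_0)$, and also $W^p\rho(r,1)<W^p\bar\rho(r)=ac_0$ at $t_0$. So (T) gives Case II.

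\medskip\noindent\emph{Step 2: the end of the fair interval.} Let $(t_0,t^*)$ be the maximal fair interval. On it $\Lambda=\lambda_n$, and the top $c=G_n$ increases strictly from $c_0$ to $\bar c=G_n(t^*)$. If $t^*=1$, then \eqref{eq:fair} makes all levels equal. This excludes Case II, and $G$ is symmetric. So let $t^*<1$. We claim that some firm below the top rises at $t^*$.

Suppose not. Let $i,\dots,n$ be the $h$ firms at the top at $t^*$. Only they rise near $t^*$, so $\bar c<1$, and $h\ge2$ by maximality of $t^*$. They rise together just before $t^*$, so each has $\lambda_j(t^*)=\Lambda(t^*)$. Put
\[
\Theta(c)=p\,c^{(h-1)p-1}\prod_{l<i}G_l(t^*)^p .
\]
If $\Theta(\bar c)<a$, then near $t^*$ we have $m_j<m_n$ for any of these firms that is below the top. The fair interval would then extend past $t^*$. So $\Theta(\bar c)\ge a$. By (E), $\Theta(c)\le a$ for $c$ slightly below $\bar c$. As $(h-1)p\ne1$, the function $\Theta$ is strictly increasing.

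For $t\ge t^*$ we therefore have
\[
pZ_{i,i+1}^pG_{i+1}^{p-1}\ge\Theta(G_{i+1})\ge a .
\]
So $m_i>m_{i+1}$ whenever $G_i<G_{i+1}$. Once these two firms separate, $\lambda_i>\lambda_{i+1}$ forever, and firm $i+1$ cannot rise. They must therefore rise together through the levels in $(\bar c,1)$, where $\Theta>a$. This contradicts (E) and proves the claim.

Let $i$ be the highest index of a firm that is below the top and rises at $t^*$. Then $\lambda_i(t^*)=\Lambda(t^*)$, and
\[
y:=G_i(t^*)<w:=G_{i+1}(t^*),
\]
since otherwise firm $i+1$ would also rise.

\medskip\noindent\emph{Step 3: either $y>c_0$, or Case II holds and $i=1$.} Suppose instead that Case II holds, $i\ge2$ and $y\le c_0$. Firms $1$ and $i$ are constant on $[t_0,t^*]$. Define the concave function
\[
L(u)=\int_{t_0}^{t^*}\bigl(m_n(t)-m_t(u)\bigr)dt .
\]
Then $L(G_1)=\Lambda(t^*)-\lambda_1(t^*)\ge0$. Using $\beta_{t_0}(c_0)=0$, we compute for $t_0<t<t^*$ that
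\[
m_n-m_t(c_0)-\beta_t(c)=\frac p{p+1}\bigl((t/c)^p-(t_0/c_0)^p\bigr)+(t^p-t_0^p)\bigl(G_1^{-p}-c_0^{-p}\bigr)>0 .
\]
The inequality holds because $t/c=\prod_{j<n}G_j$ is nondecreasing and $G_1<c_0$. Hence $L(c_0)>\Delta(t^*)\ge0$, and $L\ge0$ on $[G_1,c_0]$. Since $\beta_{t_0}(y)<0$ unless $y=c_0$, we get
\[
\Lambda(t^*)-\lambda_i(t^*)=L(y)-t_0\beta_{t_0}(y)>0,
\]
a contradiction.

\medskip\noindent\emph{Step 4: $p(t^*/y)^p\ge aw$.} On the fair interval, the product of the levels of the rivals of $i$ is
\[
\Omega(c)=\prod_{j\ne i}\min\{c,G_j(t^*)\},\qquad\text{with }\bar\Omega:=\Omega(\bar c)=t^*/y .
\]
Define the continuously differentiable function
\[
\Gamma(u)=\int_{\max\{u,c_0\}}^{\bar c}\Bigl(\Omega(c)^p\bigl(1-(u/c)^p\bigr)-a(c-u)\Bigr)d\Omega(c).
\]
By Step 3, $\lambda_i=\lambda_n$ when the top is at $\max\{y,c_0\}$. From there until $t^*$ we have $t=y\Omega$. So $y\Gamma(y)=\lambda_i(t^*)-\lambda_n(t^*)=0$.

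Now perturb the path. Keep the curve traced by the rivals, stop firm $i$ at $y-\epsilon$, and raise it alone to $y$ once the top reaches $\bar c$. In the coordinates $(u,\Omega)$, with $u=G_i$, the line integral in \eqref{eq:U} is
\[
\int\varphi(\Omega,u)\,du+\varphi(u\Omega/c,c)\,\frac c\Omega\,d\Omega .
\]
By Green's formula, the perturbation gains $\int_{y-\epsilon}^y\Gamma(u)\,du$. Optimality therefore gives $\Gamma'(y)\ge0$.

Suppose $p\bar\Omega^p<aw$. For $c\ge w$ we have $1-(w/c)^p\le p(c-w)/w$. So $\Gamma(w)\le0$, and
\[
\Gamma'(w)=\int_{\max\{w,c_0\}}^{\bar c}\bigl(a-p\Omega^pw^{p-1}c^{-p}\bigr)d\Omega\ge0 .
\]
We obtain a contradiction by showing that $\Gamma(w)>0$. If Case II holds and $i=1$, then $w<c_0$. The function $\Gamma$ is strictly convex on $(0,c_0]$, so $\Gamma(w)>0$ follows at once.

Otherwise $y>c_0$. On $[y,w]$, the function $\Omega(u)$ is proportional to $u^\ell$, where $\ell=n-i$. Put $Q(u)=u^{1-p}\Gamma'(u)$ and $\omega=\bar\Omega/\Omega(u)\ge1$. Differentiation gives
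\[
Q'(u)=au^{-p}\,\Omega(u)\Bigl[(1-p)(\omega-1)-\ell+\ell\,\frac{p\Omega(u)^p}{au}\Bigr].
\]
On this interval $p\Omega(u)^p/(au)=\phi\,\omega^{1/\ell-p}$ for a constant $\phi$. Evaluating at $u=w$ shows that $\phi\le p\bar\Omega^p/(aw)<1$. As a function of $\omega\in[1,\infty)$, the bracket is thus negative at $\omega=1$. It is convex if $\ell p\ge1$ and increasing otherwise. So it has at most one zero, and it is negative before the zero and positive after it.

Since $\omega$ decreases in $u$, the function $Q$ is strictly quasi-concave on $[y,w]$. It is nonnegative at both ends, so it is positive inside. Hence $\Gamma(w)>\Gamma(y)=0$, as required.

\medskip\noindent\emph{Step 5: conclusion.} Let $Z=Z_{i,i+1}(t^*)$. Step 4 says that $pZ^pw^{p-1}\ge a$. So $m_i>m_{i+1}$ at $t^*$, and $m_i\ge m_{i+1}$ for as long as $G_{i+1}=w$. Also $\lambda_i(t^*)\ge\lambda_{i+1}(t^*)$. Thus $\lambda_i>\lambda_{i+1}$ just after $t^*$, and this persists for as long as $G_{i+1}=w$. By Lemma~\ref{le:foc}, firm $i+1$ never leaves the level $w$. Therefore
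\[
w=1,\qquad Z=\prod_{l<i}G_l(t^*),\qquad pZ^p\ge a .
\]

This excludes Case II. Indeed, if $i=1$, it contradicts $G_2(t^*)=G_2(t_0)<c_0$. If $y>c_0$, then firms $i,\dots,n$ belong to $A$, so $\ell p<1$. As $\Omega=Zc^\ell$ on $[y,1]$, the integrand of $\Gamma(y)$ exceeds $(c-y)(pZ^pc^{\ell p-1}-a)\ge0$. This contradicts $\Gamma(y)=0$.

So Case I holds. For $l<i$ and $t\ge t^*$ we have $Z_{l,l+1}(t)\ge Z$. Moreover, $\rho(y',w')>p$ for all $y'<w'\le1$. By Lemma~\ref{le:swap} on $[t^*,1]$, firm $l$ rises only when $G_{l+1}=1$. Together with \eqref{eq:fair}, this shows that $G$ is a ladder. Finally, $a\le pZ^p\le p$, so $t^*<1$ is impossible when $a>p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ce}]
Let $\gamma\ge n$, that is, $kp\le1$. Then $g$ is log-concave, and up to a constant
\[
\nu(u)=au-\frac{kp+1}{k(p+1)}\,u^{kp},
\]
which is convex. Since $\bar\nu'(u)=\alpha-u^{kp-1}/\gamma$, parts 1 and 2 follow from Theorem~\ref{th:floor}. When $\gamma=n$ and $\alpha=1/n$, the two mechanisms have the same value, by \eqref{eq:values} below.

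Let $\gamma<n$. A ladder is optimal by Corollary~\ref{co:ex} if $\gamma<2$, and by Lemma~\ref{le:mid} if $\gamma>2$ is not an integer. The value $U(G)$ is continuous in $(p,a)$, uniformly in $G$, and \eqref{eq:ladder} is continuous in the thresholds. So a ladder is also optimal for integer $\gamma$. Proposition~\ref{pr:impl} implements it.

With our normalization, the values of sole sourcing and of the symmetric path are
\begin{equation}\label{eq:values}
\frac1{p+1}+\frac a2\qquad\text{and}\qquad\frac n{(p+1)(kp+n)}+\frac{an}{n+1}.
\end{equation}
The second is at least the first exactly when $\alpha\ge\alpha_2$.

If $a<p$, that is, $\alpha<\alpha_1$, the symmetric path violates (E) near $t=1$ and is not optimal. Let $a>p$. If $p\ge1$, then $D<0$ everywhere, so $(0,1)$ is fair by Lemma~\ref{le:foc} and $G$ is symmetric. If $p<1$ and $\gamma$ is not an integer, Lemma~\ref{le:mid} applies. By continuity, for all $\gamma<n$ and $a\ge p$, the value of the problem is the larger of the two values in \eqref{eq:values}. This proves part 3.
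\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:many}]
Here $p\ge1$ and $n\ge3$, so $2(n+1)<(p+1)(kp+n)$. This is equivalent to $\alpha_2<\alpha_1$. For $\alpha$ between these two numbers, an optimal ladder has $0<y_1<1$.

Let $h$ be the number of thresholds equal to one. We must show that $h\le2\gamma$, so assume $h\ge2$. Put $i=n-h$, $y=y_i$ and $Z=\prod_{l<i}y_l$. Firm $i$ rises when the top reaches one. Lemma~\ref{le:foc} gives $\lambda_i=\lambda_n$ there, which reads $a=Z^pR(y)$ with
\[
R(y)=\frac{\int_y^1c^{(h-1)p}\rho(y,c)\,(c-y)c^{h-1}\,dc}{\int_y^1(c-y)c^{h-1}\,dc}.
\]
Applying (E) to the top two firms just before this point gives $pZ^py^p\le a$. Hence $R(y)\ge\max\{a,py^p\}$.

The function $R$ is continuous and less than $p$ on $[0,1)$. So $R(y)\ge a$ forces $y\to1$ as $a\uparrow p$. With $\epsilon=1-y$, the weighted mean of $1-c$ is $\epsilon/3+O(\epsilon^2)$, and
\[
\frac{R(y)}p=1-\frac{(h+1)p-2}3\,\epsilon+O(\epsilon^2),\qquad y^p=1-p\epsilon+O(\epsilon^2).
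\]
There are finitely many values of $h$. So for $a$ close enough to $p$, the inequality $R(y)\ge py^p$ requires $(h+1)p-2\le3p$, that is, $h\le2\gamma$.
\end{proof}

\end{document}
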